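\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Boltzmann distribution and the local Stokes-Einstein relation at finite mass: Rigidity on a line and its failure in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local Stokes-Einstein relation $D(x)\Gamma(x)=kT$ between diffusivity and damping is known to be necessary for a Maxwell-Boltzmann distribution in phase space. We show that, on a line, the positions alone decide whether it holds. For any number of interacting Brownian particles of any mass, each with its own coordinate dependent damping and diffusivity, a Boltzmann distribution of positions in a single potential forces the relation for every particle at every point. The proof is an exact identity for an explicit function of the positions. It also bounds the mean square violation of the relation by the distance from the Boltzmann distribution, with constants that stay finite at small mass and large particle number. In arbitrary dimension we determine all steady states with detailed balance. They exist precisely when $(D\Gamma)^{-1}$ defines a quadratic constant of motion, which for a generic potential gives back the Stokes-Einstein relation. In every dimension above one we construct an exact equilibrium with the modified Boltzmann distribution $e^{-V/kT}/D(x)$, and steady states with Boltzmann distributed positions that violate the relation everywhere.
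\end{abstract}
\maketitle

\section{Introduction}

The diffusivity $D$ and the damping $\Gamma$ of a Brownian particle (BP) change with position whenever its surroundings are not uniform. A colloid close to a wall is the standard example \cite{fauc,volp}, and a reaction coordinate of a folding protein is another \cite{best}. In such systems positions are much easier to record than velocities. The usual practice is to compare a histogram of positions with the Boltzmann distribution (BD) and to convert damping into diffusivity with the local Stokes-Einstein relation $D(x)\Gamma(x)=kT$ \cite{lau}.

Bhattacharyay \cite{bhat} examined this practice for one BP on a line, treating $D(x)$ and $\Gamma(x)$ as independent functions. He proposed a locally Maxwellian steady state of the inertial dynamics and matched it to the modified BD of the over-damped It\^o equation, which carries a prefactor $1/D(x)$. The matching led to two alternatives. Either the Stokes-Einstein relation holds only on average and $D(x)\propto\Gamma(x)$, or it holds locally and the velocities have a coordinate dependent cutoff. The case for the modified BD has been pursued in later work \cite{later}.

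Two parts of this problem are well understood. The first is the limit of vanishing mass $m$, found in \cite{sanc82,vank}, proved for general matrix coefficients in \cite{hott15}, and recently obtained uniformly in time \cite{xie} and by hypocoercive methods \cite{blas}. The second concerns the full phase space density: the Maxwell-Boltzmann (M-B) distribution is stationary if and only if the Einstein relation holds (see \cite{vlad} for matrix coefficients, and \cite{ge} for the connection with time reversal). At finite mass and with non-constant $D\Gamma$, no general formula for the steady state is known. It has been studied by simulation and approximation \cite{sanc15}, and it is constrained by virial relations \cite{fala} and by bounds on the entropy production \cite{dech}. To our knowledge, none of these results says whether a violation of the Stokes-Einstein relation can be hidden in the velocities while the positions remain exactly Boltzmann distributed. This is the question we address.

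In the first part of our results we prove that nothing can be hidden on a line. For any number of interacting particles, we construct a function of the positions whose mean exceeds its Boltzmann value unless the relation holds everywhere. The excess controls the mean square violation. No expansion in the mass or in the inhomogeneity is made, and nothing is assumed about the form of the velocity distribution. It also follows that neither alternative of \cite{bhat} describes an inhomogeneous equilibrium on a line.

In the second part we allow general tensors $D(x)$ and $\Gamma(x)$ in any dimension and find the necessary and sufficient condition for detailed balance. Above one dimension this condition is weaker than the Stokes-Einstein relation. It admits exact equilibria with the prefactor $1/D(x)$ sought in \cite{bhat}. It also supplies counterexamples which show that the first result does not extend to general tensors.

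We begin by recalling the over-damped theory. We then derive the balance relations of the inertial dynamics and apply them in two subsections, one for each part. A discussion closes the paper. We set $k=1$ throughout.

\section{Over-damped dynamics}

Consider one BP on a line under the force $F=-V'$, and call $T(x)=D(x)\Gamma(x)$ the noise temperature. The zero-current solution of the It\^o equation $\dot x=F/\Gamma+\sqrt{2D}\,\eta$ is the modified BD of \cite{bhat},
\begin{equation}
\rho_I(x)\propto\frac1{D(x)}\exp\int^x\frac{F}{T}\,dx' .
\end{equation}
The limit $m\to0$ of the inertial dynamics has instead the current $[F\rho-(T\rho)']/\Gamma$ \cite{sanc82,vank,hott15}. Its zero-current solution obeys
\begin{equation}
(T\rho_K)'=F\rho_K,\qquad \rho_K(x)\propto\frac1{T(x)}\exp\int^x\frac{F}{T}\,dx' .
\label{vk}
\end{equation}
The two densities agree only for constant $\Gamma$.

In this limit our question has a short answer. Let $\rho_B\propto e^{-V/T_0}$ be the BD at a constant temperature $T_0$. If $\rho_K=\rho_B$, eqn.~(\ref{vk}) makes $(T-T_0)\rho_B$ a constant. For bounded $T$ this constant is integrable over the line, so $T\equiv T_0$.

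At finite mass the argument breaks down. As we shall see, eqn.~(\ref{vk}) then holds with $T(x)$ replaced by the kinetic temperature $\theta(x)=m\av{v^2|x}$. A particle carries its energy over a finite distance before it thermalizes, so $\theta$ is a nonlocal functional of $T$. One has to exclude the possibility that a non-uniform $T$ produces a uniform $\theta$. The over-damped equation cannot settle this. It does not even register the dissipation caused by a non-uniform $T$ \cite{cela}.

\section{Generalized Langevin dynamics}

Let $x,v\in\mathbb R^n$ and $m>0$, and consider
\begin{equation}
\dot x=v,\qquad m\dot v=-\Gamma(x)v+F(x)+\Gamma(x)\sqrt{2D(x)}\,\eta(t),
\label{lang}
\end{equation}
where $F=-\nabla V$ and $\eta$ is a unit Gaussian white noise. For $n=1$ this is the model of \cite{bhat}. We take $V$, $\Gamma$ and $D$ smooth, $\Gamma(x)$ and $D(x)$ symmetric and positive definite, and $\Gamma$ and $Q=\Gamma D\Gamma$ bounded.

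Put $\epsilon=\sqrt m$ and $w=\epsilon v$. The generator of eqn.~(\ref{lang}), multiplied by $m$, is
\begin{equation}
\cL=\epsilon\cA-(\Gamma w)\cdot\nabla_w+\sum_{i,j}Q_{ij}\partial_{w_i}\partial_{w_j},
\qquad \cA=w\cdot\nabla_x+F\cdot\nabla_w .
\end{equation}
The stationary Fokker-Planck equation $\cL^\dagger P=0$ reads
\begin{equation}
\epsilon\cA P=\nabla_w\cdot j,\qquad j=\Gamma wP+Q\nabla_wP .
\label{fp}
\end{equation}
By a \emph{steady state} we mean a smooth, positive, normalized solution with $\av{|x|^2+|w|^2+|F|^2}<\infty$. Angular brackets denote averages over $P$, and $\rho(x)=\int P\,dw$. Detailed balance means that the irreversible current $j$ vanishes, or equivalently that the entropy production $m^{-1}\int j\cdot Q^{-1}j/P$ is zero \cite{risk}.

Steady states exist, for instance, when $\Gamma$ and $Q$ are uniformly positive, $F$ grows at most polynomially, $V\ge0$, and $x\cdot\nabla V\ge c(|x|^2+V)-C$ with $c>0$. One uses the Lyapunov function $|w|^2/2+V+\alpha\,x\cdot w$ with small $\alpha>0$, as in \cite{matt}. These extra conditions play no role below.

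\emph{Averages.} Write $z=(x,w)$ and $\chi_R(z)=\chi(|z|/R)$ for $R\ge1$, where $\chi$ is smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Both $\nabla_w\chi_R$ and $\cL\chi_R$ vanish for $|z|<R$, and
\begin{equation}
|\nabla_w\chi_R|\le\frac{C}{1+|z|},\qquad |\cL\chi_R|\le C\,\frac{1+|w|+|F|}{1+|z|}.
\label{cut}
\end{equation}
For a smooth function $\Phi$ we have $\av{\cL(\chi_R\Phi)}=0$, where
$\cL(\chi_R\Phi)=\chi_R\cL\Phi+\Phi\cL\chi_R+2\nabla_w\chi_R\cdot Q\nabla_w\Phi$.
Dominated convergence then gives
\begin{equation}
\av{\cL\Phi}=0
\label{bal}
\end{equation}
whenever $\cL\Phi$ and $[\,|\Phi|(1+|w|+|F|)+|\nabla_w\Phi|\,]/(1+|z|)$ are integrable against $P$. Each $\Phi$ used below meets this condition under the moment assumptions in force at that point.

\emph{Energy balance.} Take $\Phi=h(V)$ with $h$ bounded, and let $h'\to1$ boundedly. This gives $\av{F\cdot w}=0$. The choice $\Phi=|w|^2/2$ then gives
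\begin{equation}
\av{w\cdot\Gamma w}=\av{\tr Q}.
\label{en}
\end{equation}
For $n=1$ this is $\av{\Gamma mv^2}=\av{D\Gamma^2}$, the exact form of the averaged relation between kinetic energy, damping and diffusivity.

\emph{Entropy balance.} With $s=\nabla_w\ln P$, we claim that
\begin{equation}
\av{s\cdot Qs}=\av{\tr\Gamma}.
\label{fish}
\end{equation}
This familiar identity expresses the constancy of the Gibbs entropy; see \cite{bkrs} for rigorous estimates of this type. We prove it here because it must hold without any decay assumption on the derivatives of $P$.

Let $\phi$ be continuous with compact support in $(0,\infty)$ and $0\le\phi\le1$. Define $b$ by $b(0)=b'(0)=0$ and $b''(p)=\phi(p)/p$. Then $0\le b(p)\le C_\phi\,p$ and $pb'(p)-b(p)=\int_0^p\phi$. The chain rule and $\cL^\dagger P=0$ give
\begin{equation}
\cL^\dagger b(P)=\phi(P)\,P\,s\cdot Qs-\tr\Gamma\int_0^P\phi(p)\,dp .
\end{equation}
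Multiply by $\chi_R$ and integrate over phase space. The left side becomes $\int b(P)\cL\chi_R$, which tends to zero as $R\to\infty$ by eqn.~(\ref{cut}). Now let $\phi$ increase to $1$. Monotone convergence yields eqn.~(\ref{fish}).

In particular, $\int|s|^2P\,dw$ is finite for almost every $x$. If $g$ is a polynomial in $w$ with $\int(g^2+|\partial_{w_i}g|)P\,dw<\infty$, then $gP$ and $\partial_{w_i}(gP)$ are integrable in $w$. Hence, for such $x$,
\begin{equation}
\int s_i\,g\,P\,dw=-\int(\partial_{w_i}g)\,P\,dw .
\label{ibp}
\end{equation}

\emph{Distance from a Maxwellian.} Fix any constant $T_0>0$ and define
\begin{equation}
r=s+\frac{w}{T_0},\qquad \Delta=T_0^2\av{r\cdot Qr}\ge0,\qquad M=Q-T_0\Gamma .
\end{equation}
The local Stokes-Einstein relation $D\Gamma=T_0\,\mathbb I$ is the statement $M=0$. Eqns.~(\ref{fish}) and (\ref{ibp}) give $\Delta=T_0^2\av{\tr\Gamma}-2T_0\av{\tr Q}+\av{w\cdot Qw}$. We replace one factor $\av{\tr Q}$ using eqn.~(\ref{en}) and obtain
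\begin{equation}
\Delta=\av{w\cdot Mw-T_0\tr M}.
\label{cov}
\end{equation}
For constant coefficients, relations of this kind are familiar from the entropy balance of heat conduction networks \cite{maes}.

If $M\equiv0$, eqn.~(\ref{cov}) gives $\Delta=0$. Conversely, suppose $\Delta=0$. Then $r\equiv0$, so $P=a(x)e^{-|w|^2/2T_0}$. The left side of eqn.~(\ref{fp}) is now odd in $w$, while the right side, $(w\cdot Mw-T_0\tr M)P/T_0^2$, is even. Both must vanish, which gives $a\propto e^{-V/T_0}$ and $M\equiv0$. Since the M-B distribution has $r\equiv0$, we have shown that
\begin{equation}
\Delta=0\iff D\Gamma\equiv T_0\,\mathbb I\iff P\propto e^{-(mv^2/2+V)/T_0}.
\label{equiv}
\end{equation}
By eqn.~(\ref{cov}), local equipartition $m\av{v_iv_j|x}=T_0\delta_{ij}$ is therefore enough to imply the Stokes-Einstein relation in any dimension. We next remove the velocities from this criterion altogether.

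\subsection{Stokes-Einstein relation must hold locally: particles on a line}

Let $x_1,\dots,x_n$ be the positions of $n$ particles on a line, interacting through an arbitrary potential $V(x_1,\dots,x_n)$. Each particle has its own damping and diffusivity,
\begin{equation}
\Gamma=\mathrm{diag}\,\Gamma_i(x_i),\qquad D=\mathrm{diag}\,D_i(x_i),\qquad T_i=D_i\Gamma_i .
\label{line}
\end{equation}
Then $M$ is diagonal, with bounded entries $M_i=\Gamma_i\tau_i$, where $\tau_i=T_i-T_0$. Define
\begin{equation}
G_i(x_i)=\int_0^{x_i}M_i(y)\,dy,\qquad
O(x)=\sum_i\left[G_i\,\partial_iV-T_0\,G_i'\right].
\label{obs}
\end{equation}
The function $O$ depends on the positions only, and $|G_i|\le C|x_i|$.

Apply eqn.~(\ref{bal}) to $\Phi=\Psi(x_i)$, where $\Psi'$ is any smooth function of compact support. This gives $\av{\Psi'(x_i)w_i}=0$, and so
\begin{equation}
\av{w_i\,|\,x_i}=0 .
\label{flux}
\end{equation}
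Next take $\Phi=G_iw_i$, for which $\cL\Phi=\epsilon(M_iw_i^2+G_iF_i)-\Gamma_iG_iw_i$. The last term has zero mean by eqn.~(\ref{flux}). What remains is the virial relation
\begin{equation}
\av{M_iw_i^2}=\av{G_i\,\partial_iV}.
\end{equation}
Inserting it into eqn.~(\ref{cov}) gives $\Delta=\av O$.

Let $\av{\cdot}_B$ denote the average over $\rho_B\propto e^{-V/T_0}$, and suppose that $\av{|x|^2+|F|^2}_B<\infty$. This is automatic if $\rho=\rho_B$. The vector field $G\rho_B$ is integrable, and so is its divergence $-O\rho_B/T_0$. Hence $\av O_B=0$. (Identities of this last type underlie configurational temperatures \cite{jepp}.) We arrive at
\begin{equation}
\boxed{\;\av O-\av O_B=T_0^2\sum_i\av{\Gamma_iT_i\left(\partial_{w_i}\ln P+\frac{w_i}{T_0}\right)^{2}}\;}
\label{main}
\end{equation}
The left side depends on the steady state only through $\rho$. The right side is $\Delta$, so eqn.~(\ref{equiv}) proves our main result.

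\medskip
\noindent\textbf{Result 1.} \emph{For particles on a line as in eqn.~(\ref{line}), at any mass $m>0$, every steady state has $\av O>\av O_B$ unless $D_i(x)\Gamma_i(x)=T_0$ for all $i$ and all $x$. In particular, if the positions follow the BD at temperature $T_0$, then the local Stokes-Einstein relation holds everywhere and the steady state is the M-B distribution.}
\medskip

An approximate BD should imply an approximate Stokes-Einstein relation. To make this precise, assume that for all $i$
\begin{equation}
0<\Gamma_-\le\Gamma_i\le\Gamma_+,\quad 0<T_-\le T_i,T_0\le T_+,\quad |T_i'|\le\Lambda,\quad
\av{F_i^4}\le f^4,\quad \av{w_i^4}<\infty ,
\label{apr}
\end{equation}
and measure the violation by $X=\sum_i\av{\Gamma_i\tau_i^2}$.

The function $\Phi=\tau_iw_i^2/2$ satisfies
\begin{equation}
\cL\Phi=\epsilon\,w_ig_i+\Gamma_i\tau_i(T_i-w_i^2),\qquad g_i=\tfrac12T_i'w_i^2+\tau_iF_i .
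\end{equation}
By eqn.~(\ref{cov}), $\sum_i\av{\Gamma_i\tau_i(T_i-w_i^2)}=X-\Delta$. By eqns.~(\ref{ibp}) and (\ref{flux}),
$T_0\av{r_ig_i}=\av{w_ig_i}-T_0\av{T_i'w_i}=\av{w_ig_i}$.
Thus $X-\Delta=-\epsilon T_0\sum_i\av{r_ig_i}$, and the Cauchy-Schwarz inequality gives
\begin{equation}
(X-\Delta)^2\le m\,\Delta\sum_i\av{\frac{g_i^2}{\Gamma_iT_i}} .
\label{cs}
\end{equation}
It remains to bound $y=\av{w_i^4}^{1/4}$. The choice $\Phi=w_i^4/4$ gives
$\av{\Gamma_iw_i^4}=3\av{\Gamma_iT_iw_i^2}+\epsilon\av{F_iw_i^3}$.
By H\"older's inequality, $\Gamma_-y^2\le3\Gamma_+T_++\epsilon fy$. Using $\epsilon fy\le\Gamma_-y^2/2+mf^2/2\Gamma_-$, we find $y^2\le6\Gamma_+T_+/\Gamma_-+mf^2/\Gamma_-^2$. Each term of the sum in eqn.~(\ref{cs}) is therefore at most
\begin{equation}
B=\frac1{\Gamma_-T_-}\left[\frac{\Lambda^2}{2}\left(\frac{6\Gamma_+T_+}{\Gamma_-}+\frac{mf^2}{\Gamma_-^2}\right)^2+2(T_+-T_-)^2f^2\right].
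\end{equation}
Expanding the square in eqn.~(\ref{cs}) also gives $X^2\le\Delta(2X+mnB)$. Finally, $|O|\le\Gamma_+(T_+-T_-)\sum_i(T_0+|x_iF_i|)$. These estimates prove the following.

\medskip
\noindent\textbf{Result 2.} \emph{Under the conditions (\ref{apr}), the excess $\Delta=\av O-\av O_B$ obeys}
\begin{equation}
|X-\Delta|\le\sqrt{mnB\Delta},\qquad \Delta\ge\frac{X^2}{2X+mnB}.
\label{stab}
\end{equation}
\emph{In terms of the weighted distance
$\delta=n^{-1}\Gamma_+(T_+-T_-)\int\sum_i(T_0+|x_iF_i|)\,|\rho-\rho_B|\,dx$
between the position density and the BD,}
\begin{equation}
\frac1n\sum_i\av{\Gamma_i\,(D_i\Gamma_i-T_0)^2}\le\delta+\sqrt{mB\delta}\,.
\label{stab2}
\end{equation}
\medskip

The constant $B$ does not depend on $n$ and remains bounded as $m\to0$ at fixed $f$. In that limit eqn.~(\ref{stab}) shows that the excess per particle converges to the mean square violation itself, in the sense that their difference tends to zero.

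We now return to the single BP of \cite{bhat}. Taking $\Phi=\psi(x)w$ with $\psi$ of compact support, and using eqn.~(\ref{flux}), we get the finite-mass version of eqn.~(\ref{vk}),
\begin{equation}
(\theta\rho)'=F\rho,\qquad \theta(x)=\av{w^2|x}.
\label{mom}
\end{equation}
Three conclusions follow.

(a) A locally Maxwellian density $P=a(x)e^{-w^2/2T(x)}$ has $j=0$, so it is stationary only if $\cA P=0$. The coefficient of $w^3$ in $\cA P/P$ is $T'/2T^2$. The generalized M-B distribution of \cite{bhat} is therefore stationary only for constant $D\Gamma$. In that reference the cubic term is averaged over velocities, whereas stationarity requires it to vanish. Since $j=0$ forces this form of $P$, the relation $D\propto\Gamma$ is compatible with detailed balance only if both functions are constant.

(b) If $D\Gamma$ is constant, eqn.~(\ref{equiv}) leaves the M-B distribution as the only steady state. The dynamics produces no velocity cutoff and no prefactor $1/D(x)$.

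(c) The over-damped density $\rho_K$ is never exact at finite mass unless $T$ is constant. Indeed, if $\rho=\rho_K$, eqns.~(\ref{vk}) and (\ref{mom}) show that $(\theta-T)\rho$ is a constant $c$. Eqn.~(\ref{en}) reads $c\int\Gamma\,dx=0$, so $\theta=T$. Eqns.~(\ref{fish}) and (\ref{ibp}) now give
\begin{equation}
\int\frac{j^2}{QP}\,dx\,dw=\av{\Gamma T\left(s+\frac wT\right)^2}=\av\Gamma-2\av\Gamma+\av{\frac{\Gamma\theta}{T}}=0 .
\end{equation}
Thus $j=0$, and $T$ is constant by (a).

\subsection{Stokes-Einstein relation need not hold locally: two or more dimensions}

Let $\Gamma(x)$ and $D(x)$ be general tensors again. The condition $j=0$ is $\nabla_w\ln P=-Kw$, with
\begin{equation}
K(x)=Q^{-1}\Gamma=(D\Gamma)^{-1}.
\end{equation}
Being minus a Hessian, $K$ must be symmetric, so $D$ and $\Gamma$ commute. Integration gives
\begin{equation}
P=\exp\left[-\tfrac12\,w\cdot K(x)w-W(x)\right]
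\label{gauss}
\end{equation}
for some smooth $W$. Eqn.~(\ref{fp}) reduces to $\cA P=0$. Its cubic and linear parts in $w$ are
\begin{equation}
\partial_kK_{ij}+\partial_iK_{jk}+\partial_jK_{ki}=0,\qquad \nabla W=K\nabla V .
\label{kill}
\end{equation}
The first equation says that $K$ is a Killing tensor. The two together say that the exponent in eqn.~(\ref{gauss}) is conserved by the frictionless motion. Every step can be reversed, which proves the following.

\medskip
\noindent\textbf{Result 3.} \emph{A steady state with detailed balance exists if and only if $K=(D\Gamma)^{-1}$ is symmetric, eqns.~(\ref{kill}) have a solution $W$, and the density (\ref{gauss}) is normalizable with the moments required of a steady state. The position density is then, for every mass,}
\begin{equation}
\rho(x)\propto\sqrt{\det D(x)\Gamma(x)}\;e^{-W(x)}.
\label{rhok}
\end{equation}
\medskip

Eqns.~(\ref{kill}) are thus the most general Stokes-Einstein relation that detailed balance permits. The same equations govern ellipsoidal velocity distributions of collisionless stars, where they go back to Eddington \cite{eddi}, and the tensor in our examples is the classical one from that subject. For Brownian motion with a coordinate dependent noise matrix, Polettini \cite{pole} noted that a locally Maxwellian ansatz fails, and restored it by adding a force quadratic in the velocity. Result 3 identifies exactly when no such force is needed. Langevin processes designed to reach generalized Gibbs ensembles are studied in \cite{gge}.

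If $K=\beta(x)\mathbb I$, the cubic part of $\cA P=0$ is $|w|^2\,w\cdot\nabla\beta=0$, so $\beta$ is constant. An isotropic $D\Gamma$ in detailed balance therefore always obeys the ordinary relation.

The same is true for anisotropic $D\Gamma$ in a generic potential. Killing tensors on $\mathbb R^n$ are polynomials of degree at most two and so form a finite-dimensional space \cite{thom}. On this space consider the linear map $C_V:K\mapsto\curl(K\nabla V)$, where $\curl$ is the antisymmetrized derivative. Eqn.~(\ref{kill}) requires $K$ to lie in its kernel, which always contains $\mathbb I$. The rank of $C_V$ cannot drop under a sufficiently small $C^2$ change of $V$.

Suppose that the kernel contains a $K_0$ that is not a constant multiple of $\mathbb I$. By the isotropic case, $K_0(x)$ is anisotropic on some open set. Around any point $x_0$ of that set we can place an arbitrarily narrow smooth bump $u$ with $\nabla u(x_0)=0$ and with a Hessian at $x_0$ that does not commute with $K_0(x_0)$. Then $C_uK_0\ne0$. Bumps with disjoint supports give infinitely many linearly independent functions $C_uK_0$, so one of them lies outside the finite-dimensional range of $C_V$. Since $C_{V+tu}K_0=tC_uK_0$, the rank of $C_{V+tu}$ exceeds that of $C_V$ for small $t\neq0$. After finitely many such steps the kernel consists of the multiples of $\mathbb I$ only. Hence \emph{for an open and dense set of smooth potentials (in the local $C^2$ topology), detailed balance implies the local Stokes-Einstein relation in any dimension.}

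Central potentials are among the exceptions. Let $n\ge2$, $\lambda>0$, $T_1>0$, and
\begin{equation}
q(x)=1+\lambda|x|^2,\qquad K(x)=\frac{q(x)\,\mathbb I-\lambda\,xx^{\mathsf T}}{T_1}.
\label{ex}
\end{equation}
The form $T_1\,w\cdot Kw=|w|^2+\lambda(|x|^2|w|^2-(x\cdot w)^2)$ is a combination of the kinetic energy and the squared angular momentum. It is conserved in free flight, so $K$ is a Killing tensor. The eigenvalue of $K^{-1}$ is $T_1$ in the radial direction and $T_1/q$ in the $n-1$ transverse directions. For a central potential $K\nabla V=\nabla V/T_1$, and eqn.~(\ref{rhok}) becomes
\begin{equation}
\rho(x)\propto q(x)^{-(n-1)/2}\,e^{-V(x)/T_1}.
\label{exrho}
\end{equation}
We are still free to choose how $K^{-1}$ is split into $D$ and $\Gamma$.

First choose the isotropic diffusivity $D(x)=D_0\,q^{(n-1)/2}$ and the damping $\Gamma=K^{-1}/D$. Both $\Gamma$ and $Q=K^{-2}/D$ are bounded. In a harmonic trap, or any central trap for which the required moments are finite, eqn.~(\ref{exrho}) is
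\begin{equation}
\rho(x)\propto\frac{e^{-V(x)/T_1}}{D(x)}.
\label{ito}
\end{equation}
This is the modified BD. It holds here with detailed balance, at every mass, and without a velocity cutoff.

Next choose a constant damping $\Gamma=\gamma\mathbb I$, together with
\begin{equation}
D=\frac{K^{-1}}{\gamma},\qquad V=a\ln q,\qquad a>\tfrac32T_1,\qquad \frac1{T_0}=\frac1{T_1}+\frac{n-1}{2a}.
\label{ex2}
\end{equation}
Eqn.~(\ref{exrho}) gives $\rho\propto q^{-a/T_0}=e^{-V/T_0}$. The required moments are finite because $2a/T_0>n+2$. Taking $\Phi=x\cdot w$ in eqn.~(\ref{bal}) gives $\av{mv^2}=\av{x\cdot\nabla V}=nT_0$. Thus the BD and global equipartition both hold exactly at the temperature $T_0$. Nevertheless $D\Gamma$ is not constant, and it has the eigenvalue $T_1>T_0$ at every point.

The same density can also hide dissipation. Keep $P$ and $V$, and take $\Gamma=\gamma[\mathbb I+\kappa(x)S]$. Here $\kappa$ is smooth, small and compactly supported, and $S$ is a constant symmetric matrix that fails to commute with $K$ at some point where $\kappa\neq0$. Define $D=\Gamma^{-1}Q\Gamma^{-1}$ through $Q=(\Gamma K^{-1}+K^{-1}\Gamma)/2$, which is positive definite for small $\kappa$. Then
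\begin{equation}
j=EwP,\qquad E=\tfrac12(\Gamma-K^{-1}\Gamma K),\qquad \nabla_w\cdot j=(\tr E-w\cdot KEw)\,P .
\end{equation}
The trace of $E$ is zero and $KE=(K\Gamma-\Gamma K)/2$ is antisymmetric, so $\nabla_w\cdot j=0$. Hence $P$ is still stationary, although $j$ does not vanish.

\medskip
\noindent\textbf{Result 4.} \emph{In every dimension $n\ge2$ and at every mass, there is an equilibrium with non-constant $D(x)$ and the modified BD (\ref{ito}). There are also steady states, both with and without detailed balance, which have exactly Boltzmann distributed positions at a temperature $T_0$ and satisfy global equipartition, while $D\Gamma\neq T_0\,\mathbb I$ at every point.}
\medskip

For the state without detailed balance, the last assertion follows because $Q=T_0\Gamma$ at a point would imply $\Gamma Y+Y\Gamma=0$ there, with $Y=K^{-1}-T_0\mathbb I$. Since $\Gamma$ is positive definite this forces $Y=0$, which is false.

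\section{Discussion}

We have asked what the positions of an inertial BP reveal about the relation between its damping and its diffusivity. On a line they reveal whether the local Stokes-Einstein relation holds. The BD, the M-B distribution and the relation $D\Gamma=T_0$ are equivalent at each mass and in each potential, for one particle or for many interacting ones. Eqn.~(\ref{stab2}) turns this into a bound that needs only the position density, the potential and a priori bounds on the coefficients.

The role of the dimension can be read from eqn.~(\ref{cov}). The velocities enter it only through $\av{w\cdot Mw}$. The virial relation converts this into an average over positions when $M$ is the symmetrized gradient of a suitable vector field $G$. On a line every function is a derivative, while in higher dimensions most symmetric tensor fields are not symmetrized gradients. Result 4 shows that this obstruction is real.

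The conflict raised in \cite{bhat} is resolved accordingly. On a line the only equilibrium of eqn.~(\ref{lang}) is the ordinary one. In two or more dimensions an equilibrium with the prefactor $1/D(x)$ does exist. It requires an anisotropic $D\Gamma$ tuned to a constant of motion, so it is a generalized Gibbs state and not the state of a particle in a single thermal bath.

Some questions remain open. Our examples with an exact BD use a logarithmic potential and a tensor $D\Gamma$ whose transverse part tends to zero at infinity. We do not know whether such examples exist with uniformly positive coefficients in a strongly confining trap. Nor have we decided whether the BD forces the Stokes-Einstein relation for $n\ge2$ when both $D$ and $\Gamma$ are isotropic, although Result 3 shows that detailed balance does. Finally, all our results concern white noise and linear damping, and memory effects are not covered.

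\begin{thebibliography}{99}
\bibitem{fauc} L. P. Faucheux and A. J. Libchaber, Phys. Rev. E \textbf{49}, 5158 (1994).
\bibitem{volp} G. Volpe, L. Helden, T. Brettschneider, J. Wehr and C. Bechinger, Phys. Rev. Lett. \textbf{104}, 170602 (2010).
\bibitem{best} R. B. Best and G. Hummer, Proc. Natl. Acad. Sci. USA \textbf{107}, 1088 (2010).
\bibitem{lau} A. W. C. Lau and T. C. Lubensky, Phys. Rev. E \textbf{76}, 011123 (2007).
\bibitem{bhat} A. Bhattacharyay, J. Phys. A \textbf{53}, 075002 (2020); arXiv:1901.08358.
\bibitem{later} \emph{Physical interpretation of It\^o-distribution on the basis of local measurement of diffusion}, arXiv:2209.00995; \emph{Equilibrium with coordinate dependent diffusion: Comparison of different stochastic processes}, arXiv:2309.06567.
\bibitem{sanc82} J. M. Sancho, M. San Miguel and D. D\"urr, J. Stat. Phys. \textbf{28}, 291 (1982).
\bibitem{vank} N. G. van Kampen, IBM J. Res. Dev. \textbf{32}, 107 (1988).
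\bibitem{hott15} S. Hottovy, A. McDaniel, G. Volpe and J. Wehr, Commun. Math. Phys. \textbf{336}, 1259 (2015).
\bibitem{xie} L. Xie and X. Zhang, arXiv:2604.00692.
\bibitem{blas} N. Blassel, arXiv:2602.16924.
\bibitem{vlad} I. G. Vladimirov, arXiv:2609.16297.
\bibitem{ge} H. Ge, Phys. Rev. E \textbf{89}, 022127 (2014); arXiv:1209.3081.
\bibitem{sanc15} J. M. Sancho, Phys. Rev. E \textbf{92}, 062110 (2015).
\bibitem{fala} G. Falasco, F. Baldovin, K. Kroy and M. Baiesi, New J. Phys. \textbf{18}, 093043 (2016).
\bibitem{dech} A. Dechant, arXiv:2310.17929.
\bibitem{cela} A. Celani, S. Bo, R. Eichhorn and E. Aurell, Phys. Rev. Lett. \textbf{109}, 260603 (2012).
\bibitem{risk} H. Risken, \emph{The Fokker-Planck Equation}, 2nd ed. (Springer, Berlin, 1989), Sec. 6.4.
\bibitem{matt} J. C. Mattingly, A. M. Stuart and D. J. Higham, Stoch. Proc. Appl. \textbf{101}, 185 (2002).
\bibitem{bkrs} V. I. Bogachev, N. V. Krylov, M. R\"ockner and S. V. Shaposhnikov, \emph{Fokker-Planck-Kolmogorov Equations} (AMS, Providence, 2015).
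\bibitem{maes} C. Maes, K. Neto\v{c}n\'y and M. Verschuere, J. Stat. Phys. \textbf{111}, 1219 (2003).
\bibitem{jepp} O. G. Jepps, G. Ayton and D. J. Evans, Phys. Rev. E \textbf{62}, 4757 (2000).
\bibitem{eddi} A. S. Eddington, Mon. Not. R. Astron. Soc. \textbf{75}, 366 (1915); \textbf{76}, 37 (1915).
\bibitem{pole} M. Polettini, J. Stat. Mech. P07005 (2013), arXiv:1206.2798; Phys. Rev. E \textbf{87}, 032126 (2013).
\bibitem{gge} R. Gonz\'alez-Albaladejo, L. F. Cugliandolo, G. S. Lozano and D. A. Stariolo, arXiv:2610.37129.
\bibitem{thom} G. Thompson, J. Math. Phys. \textbf{27}, 2693 (1986).
\end{thebibliography}

\end{document}
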